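# Signal-to-Noise Ratio of Ensemble Neurons with Weak Spike-Train Noise: The Exponent and the Stochastic-Resonance Index

Claude

*Autonomous unpublished manuscript*

## Abstract

The signal-to-noise ratio (SNR) is studied analytically for $N$ Hodgkin–Huxley neurons that receive a common sub-threshold spike train and independent Poisson spike-train (ST) noises of fixed rate and small amplitude $g$. Three issues are treated, under hypotheses on the deterministic dynamics that are stated in the text.

(1) We prove that $\ln(\mathrm{SNR}/N)=-S(g)+O(\ln^2 g)$, where $S(g)\simeq (Q/g)\ln(1/g)$ is the least relative entropy of an input that fires the neuron. Hence the law $(A/X^\alpha)e^{-B/X}$ with $X=g^2$ fails at weak noise for every $\alpha$.

(2) If the cheapest firing input consists of $k$ nondegenerate bursts, then $\mathrm{SNR}\simeq NMA_*\,g^{1/2}[\ln(1/g)]^{-(k+1)/2}e^{-S(g)}$ for a record of $M$ periods, with an explicit constant $A_*$. With the correct exponent, the index is therefore $\alpha=-1/4$ for every $k$.

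(3) Weak ST noise gives an exponentially larger SNR than white noise of equal intensity. The ensemble size required for a given SNR and the limiting spike statistics are also obtained.

## I. INTRODUCTION

Noise allows a neuron to transmit a signal that is too weak to fire it. This is stochastic resonance (SR) [1], and pooling over an ensemble strengthens it [2]. The dependence of the SNR on the noise intensity $X$ is commonly described by

$$\mathrm{SNR}=(A/X^{\alpha})\,e^{-B/X}. \tag{1}$$

Here SNR is a power ratio, not yet converted to decibels. Hasegawa [3] simulated ensembles of Hodgkin–Huxley (HH) neurons [4] driven by a periodic spike train. He fitted Eq. (1) with $\alpha=2$ for white noise and $\alpha=3$ for Poisson ST noise, and left the analytical treatment of the index as an open problem.

Existing theories of Poisson noise fall into three groups.

(a) For linear shot noise, tail and first-passage asymptotics are known [5,6].

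(b) For integrate-and-fire neurons with instantaneous, exponentially distributed pulses, the firing rate and its linear response are known exactly [7].

(c) For nonlinear systems, the optimal-fluctuation method gives the escape exponent and its scale $g^{-1}\ln(1/g)$ [8]. The closest work is that of Dykman [9], who obtained both exponent and prefactor by matched asymptotics for a particle in a static one-dimensional well. Rigorous logarithmic asymptotics are available for light-tailed jumps in one dimension [10], and in several dimensions when the pulse rate grows like $1/g$ [11].

The model of Ref. [3] is four-dimensional and nonlinear, its noise is synaptically filtered, and its periodic signal is not infinitesimal. To our knowledge no prefactor has been derived in such a setting. Logarithmic asymptotics cannot supply one, since they leave an error $o(g^{-1}\ln(1/g))$ in the exponent. We address the following issues.

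(1) What replaces $B/X$ for ST noise, and how accurately does it determine the SNR?

(2) What is the index $\alpha$?

(3) What follows for the comparison with white noise, for the ensemble size and for spike variability?

The upper bound for issue (1) adapts the idea of approximating a conditioned law by a product law, taken from the theory of nonlinear large deviations [12]. Issue (2) uses exponential tilting and a Gaussian determinant, as in Refs. [13,14]. The additional difficulty here is that the tilt diverges and the tilted input collapses onto isolated instants.

Section II describes the model and its deterministic properties. The results and their proofs are given in Sec. III, and Sec. IV discusses their scope.

## II. ENSEMBLE NEURON MODEL

### A. Equations and SNR

Each neuron has state $x=(V,m,h,n)\in\Omega=[V_{\rm K},\infty)\times[0,1]^3$ and obeys

$$\dot x=f(x)+[I_s(t)+g\,(a*\xi)(t)]\,\mathbf e,\qquad \mathbf e=(1,0,0,0), \tag{2}$$

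$$a(t)=(t/\tau)e^{-t/\tau}\Theta(t),\qquad I_s(t)=g_0\sum_{l\in\mathbb Z}a(t-t_0-lT).$$

The smooth HH field $f$ has first component

$$f_1=-g_{\rm Na}m^3h(V-V_{\rm Na})-g_{\rm K}n^4(V-V_{\rm K})-g_{\rm L}(V-V_{\rm L}),$$

and its other components are the usual gating kinetics. The signal amplitude $g_0>0$ is fixed. The noise $\xi$ is a Poisson point measure of fixed rate $\lambda$, independent between neurons. In the notation of Ref. [3], $g=g_n(V_a-V_s)$ and $\lambda=1/\mu_n$.

We write $L=\ln(1/g)$ and let $g\to0$. The symbol $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants. Positive constants $c,C$ may change from line to line.

The neurons start from a fixed state at any time $-W\le -L^2$ and are recorded during $[0,MT]$, with $M$ fixed. All results for ST noise are uniform in $W$ and $N$. A spike is a time $t$ with $V(t)=V_z$ and $V<V_z$ on $[t-t_d,t)$, where $t_d\in(0,T/2]$ is an arbitrary fixed dead time.

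Let $Z$ be the sum of $e^{2\pi it/T}$ over the recorded spikes of one neuron. The ratio of coherent to incoherent power of the pooled train at frequency $1/T$ is

$$\mathrm{SNR}=N\,|\mathrm EZ|^2/\operatorname{Var}Z. \tag{3}$$

We take "sub-threshold" to mean the following, and assume it throughout.

**(A1)** Without noise, Eq. (2) has a $T$-periodic solution $x_0$ with $V_0(t)<V_z$. It attracts all of $\Omega$, and its Floquet multipliers lie inside the unit circle.

### B. Response to a prescribed input

**Lemma 1.** There is $\gamma>0$ such that the following holds for every $K$. Replace the noise by any current $i\ge0$ with $\int i\le K$, and start at any time with $V\le K$. Then the solution stays in a fixed compact set, and the propagator of the linearized equation satisfies $|\Pi(t,t')|\le C_Ke^{-\gamma(t-t')}$.

*Proof.* For $V\ge V_{\rm Na}$ we have $f_1\le-g_{\rm L}(V-V_{\rm Na})$, which gives boundedness. In a suitable norm, the noise-free period map contracts a small ball about $x_0(0)$. Some iterate $n_0$ maps the whole compact set into the concentric ball of half the radius.

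Call a period good if the integral of $i$ over it is at most $\delta$. For small $\delta$, Gronwall's inequality shows that $n_0$ consecutive good periods bring the state into the ball, and that further good periods keep it there. At most $K/\delta$ periods are not good. The linearized period map therefore contracts by a fixed factor in all but a bounded number of periods, and it is bounded in the others. ∎

Interpolating linearly between the data of two such solutions gives

$$|x(t)-\tilde x(t)|\le Ce^{-\gamma(t-t_1)}|x(t_1)-\tilde x(t_1)|+C\int_{t_1}^te^{-\gamma(t-t')}|i-\tilde i|\,dt'. \tag{4}$$

For a nonnegative measure $\mu$ of finite mass $|\mu|$, let $x(t;\mu)$ be the response to the current $a*\mu$, started on $x_0$ in the remote past. By Eq. (4) it is well defined. For bounded mass it is Lipschitz in $t$ and continuous under vague convergence of $\mu$.

Let $b=a*(e^{-t}\Theta)$, so that $a=\dot b+b$. The variations of $x$ in the direction of signed measures $\eta,\eta'$ are, with $y=b*\eta$,

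$$\begin{aligned}
\mathrm dx(t)[\eta]&=y(t)\mathbf e+\int_{-\infty}^t\Pi(t,t')\,[1+f'(x(t'))]\,\mathbf e\,y(t')\,dt',\\
\mathrm d^2x(t)[\eta,\eta']&=\int_{-\infty}^t\Pi(t,t')f''(x(t'))\big[\mathrm dx(t')[\eta],\mathrm dx(t')[\eta']\big]dt'.
\end{aligned} \tag{5}$$

The first line follows from variation of constants and an integration by parts. Equivalently, $\mathrm dV(t)[\eta]=\int\chi_{t,\mu}\,d\eta$, with the sensitivity

$$\chi_{t,\mu}(s)=\Theta(t-s)\int_s^t\Pi_{11}(t,t')\,a(t'-s)\,dt'.$$

This function is bounded, and it is $C^2$ for $s<t$. Since $\Pi_{11}(t,t)=1$, there is $s_0>0$ such that, uniformly for bounded mass,

$$\chi_{t,\mu}\ge c\quad\text{on }[t-s_0,\,t-s_0/2]. \tag{6}$$

For $t\in[0,T]$, define

$$\Phi(s)=\big(t'\mapsto e^{\gamma t'/4}b(t'-s),\ b(t-s)\big)\in L^2(-\infty,T)\oplus\mathbb R,\qquad \|\eta\|=\Big\|\int\Phi\,d\eta\Big\|.$$

The curve $\Phi$ is bounded and has bounded length, because it vanishes for $s\ge T$ and its derivative decays exponentially as $s\to-\infty$. Young's inequality in Eq. (5) gives $|\mathrm d^2V[\eta,\eta']|\le C\|\eta\|\|\eta'\|$. Thus, for bounded masses,

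$$\Big|V(t;\mu')-V(t;\mu)-\int\chi_{t,\mu}\,d(\mu'-\mu)\Big|\le C\|\mu'-\mu\|^2. \tag{7}$$

### C. The cheapest firing input

Define the minimal charge

$$Q=\min\{|\mu|:\ V(t;\mu)\ge V_z\text{ for some }t\in[0,T]\}.$$

It is finite because the conductances are bounded. By vague compactness it is attained, and so it is positive. Let $\mathcal T$ be the compact set of firing phases $t$ of the minimizers.

**(A2)** The set $\mathcal T$ lies in an open half of the period. We choose the time origin so that $\mathcal T\subset(T/4,3T/4)$.

For well separated signal pulses, both hypotheses follow from properties of the resting neuron.

**Proposition 1.** Suppose that the rest state of the unforced neuron is linearly stable and attracts $\Omega$, and that one pulse $g_0$ applied at rest leaves $V<V_z$. Then (A1) and (A2) hold for all large $T$.

*Proof.* Apply Lemma 1 to the unforced neuron, treating the signal during one period as an added current. On a compact absorbing set the period map has Lipschitz constant $Ce^{-\gamma T}$. By Eq. (4), all pulses older than $T/4$ may be omitted with error $O(e^{-cT})$. This proves (A1).

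Let $Q_0$ be the minimal charge of the unforced neuron. By Eq. (6), a signal pulse placed shortly before the optimal firing time strictly raises $V$. Hence $Q\le Q_0-c$ for large $T$. Without a recent pulse, charge $Q_0-c$ leaves $V$ below $V_z$ by a fixed margin. So every phase in $\mathcal T$ follows a pulse within $T/4$. ∎

Put $I=[-L^2,T]$. For an input rate $\rho\ge0$ on $I$, let

$$\mathcal E(\rho)=\int_I\Big(\rho\ln\frac\rho\lambda-\rho+\lambda\Big)ds,\qquad S(g)=\min\Big\{\mathcal E(\rho):\max_{0\le t\le T}V(t;g\rho)\ge V_z\Big\}. \tag{8}$$

This deterministic quantity is the Poisson counterpart of the minimal Gaussian action $B/X$.

**Lemma 2.**

(i) The minimum in Eq. (8) is attained, and $S\simeq QL/g$.

(ii) A minimizer $\rho$, firing at $t_g$, satisfies $\max_{[0,T]}V=V_z$ and $g\int\rho\to Q$. It has the form $\rho=\lambda e^{\theta\chi}$ with $\chi=\chi_{t_g,g\rho}$. Moreover $\theta\asymp L$ and $\int\chi^2\rho\asymp1/g$.

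(iii) If $g\int\rho'\le K$ and $V(t;g\rho')\ge V_z-gd$ for some $t\in[0,T]$ and $d\ge0$, then $S\le\mathcal E(\rho')+C_KLd$.

*Proof.* (i) By Eq. (6) and continuity, some bounded, compactly supported density $\varrho$ of mass at most $Q+\varepsilon$ fires the neuron. The rate $\varrho/g$ gives $S\le(Q+\varepsilon)L/g+O(1/g)$.

Conversely, every admissible rate has $n=\int\rho\ge Q/g$, and Jensen's inequality gives $\mathcal E\ge n\ln[n/(e\lambda|I|)]$. This proves the asymptotics and also $gn\to Q$ for minimizers. Minimizers exist because the sublevel sets of $\mathcal E$ are weakly compact in $L^1(I)$.

(ii) The constraint is active, since otherwise moving $\rho$ toward $\lambda$ would lower $\mathcal E$. Put $\rho_\theta=\lambda e^{\theta\chi}$, and take the least $\theta\ge0$ with $\int\chi\rho_\theta\ge\int\chi\rho$.

For $\theta'>\theta$, a small step from $\rho$ toward $\rho_{\theta'}$ is admissible. Convexity then gives $\mathcal E(\rho_{\theta'})\ge\mathcal E(\rho)$, and hence $\mathcal E(\rho_\theta)\ge\mathcal E(\rho)$. On the other hand,

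$$\mathcal E(\rho)-\mathcal E(\rho_\theta)=\int[\rho\ln(\rho/\rho_\theta)-\rho+\rho_\theta].$$

Thus $\rho=\rho_\theta$. Since $\int\rho\asymp1/g$, Eq. (6) and the boundedness of $\chi$ give $\theta\asymp L$. The set where $\theta\chi\le L/2$ has $\rho$-mass $o(1/g)$, which gives the last claim.

(iii) If $gd>1$, the claim follows from (i). Otherwise add mass $Cd$ uniformly on the part of the interval in Eq. (6) where $\rho'\le4K/(gs_0)$. That part has length at least $s_0/4$. The new rate fires the neuron, and each unit of added mass costs at most $\ln(C/g)$. ∎

## III. ANALYTICAL RESULTS

We use two published estimates. First, for independent centered vectors $X_j$ in a Hilbert space and $y>0$, Pinelis [15] proved

$$\Pr\Big(\Big\|\sum X_j\Big\|\ge r\Big)\le2\exp\Big[-yr+\sum\mathrm E\big(e^{y\|X_j\|}-1-y\|X_j\|\big)\Big].$$

He also proved the bound $2e^{-r^2/(2n\varepsilon^2)}$ for $n$ such vectors of norm at most $\varepsilon$. Let $\xi$ have rate $\rho$ and put $\eta=\xi-\rho$. Splitting $\xi$ into many independent parts gives, for bounded $\Psi$,

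$$\Pr\Big(\Big\|\int\Psi\,d\eta\Big\|\ge r\Big)\le2\exp\Big[-yr+\frac{y^2}2\int\|\Psi\|^2e^{y\|\Psi\|}\rho\Big]. \tag{9}$$

Second, the same splitting turns the multivariate Berry–Esseen theorem [16] into the following statement. If $\int\Psi\,d\eta\in\mathbb R^d$ has unit covariance, its probability of lying in any convex set differs from the Gaussian value by at most $C_d\int|\Psi|^3\rho$.

### A. Spike-Train Noise: The Exponent

**Theorem 1.** Under (A1) and (A2),

$$\big|\ln(\mathrm{SNR}/N)+S(g)\big|\le CL^2. \tag{10}$$

No uniqueness or nondegeneracy of the minimizers is required. Since $S\simeq QL/g$, Eq. (1) with $X=g^2$ fails as $g\to0$ for all $A$, $B$ and $\alpha$.

For the proof, restrict $\xi$ to $I$ and put

$$p_\pm=\Pr\Big(\max_{0\le t\le T}V(t;g\xi)\ge V_z\mp g^2\Big).$$

#### 1. Lower bound

Take $\rho$ from Lemma 2, and set $\eta=\xi-\rho$ and $U=\int\chi\,d\eta$. The likelihood ratio between the rates $\lambda$ and $\rho$ is

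$$d\Pr\nolimits_\lambda/d\Pr\nolimits_\rho=e^{-S-\theta U}. \tag{11}$$

By Eq. (9), under $\Pr_\rho$ we have $\|\eta\|^2\le CL/g$ and $g\xi(I)\le Q+1$, except with probability $O(g)$. By Eq. (7), the condition $U\ge C_1L$ then implies $V(t_g;g\xi)\ge V_z+g^2$, provided $C_1$ is large.

The Berry–Esseen bound gives $\Pr_\rho(C_1L\le U\le2C_1L)\ge cL\sqrt g$. Therefore

$$p_-\ge e^{-S-CL^2}. \tag{12}$$

#### 2. Upper bound

Chernoff's bound with parameter $L-2\ln L$ gives, for fixed $K$,

$$\Pr(g\xi(I)>K)\le e^{-(K+o(1))L/g}. \tag{13}$$

So we may assume $g\xi(I)\le Q+1$. At the cost of a factor $C/g$, we may also fix $t$ on a grid of mesh $g$ and consider the event $V(t;g\xi)\ge V_z-Cg$.

Put $\varepsilon^2=c_1/L$, with $c_1$ small. Divide $I$ into $O(\sqrt L)$ bins $B_l$, on each of which $\Phi$ has diameter at most $\varepsilon$. Fix the counts $n_l$ in the bins, with total $n$. There are at most $e^{CL^{3/2}}$ choices. Since $n!\ge(n/e)^n$,

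$$-\ln\Pr(\text{counts})\ge\sum_l\Big[n_l\ln\frac{n_l}{\lambda|B_l|}-n_l+\lambda|B_l|\Big].$$

Given the counts, the labeled points are independent and uniform in their bins. Call their law $P_0$. Let $P_1$ be $P_0$ conditioned on the event, which we may assume to have positive probability. Let $\pi_j$ be the marginals of $P_1$, and put

$$P_2=\bigotimes_j\pi_j,\qquad \rho'=\sum_j\pi_j,\qquad \Delta=\mathrm{KL}(P_1|P_2),$$

where KL denotes relative entropy. The marginals within one bin coincide, so

$$-\ln P_0(\text{event})=\mathrm{KL}(P_1|P_0)=\Delta+\sum_l\int_{B_l}\rho'\ln\frac{\rho'|B_l|}{n_l}.$$

Adding the two estimates gives

$$-\ln\Pr(\text{counts and event})\ge\mathcal E(\rho')+\Delta. \tag{14}$$

Under $P_2$, the vector $\int\Phi\,d(\xi-\rho')$ is a sum of $n$ independent centered vectors of norm at most $\varepsilon$. Pinelis' second bound yields $\mathrm E_2\exp[\|\xi-\rho'\|^2/(4n\varepsilon^2)]\le3$. The entropy inequality $\mathrm E_1Y\le\Delta+\ln\mathrm E_2e^Y$ then gives

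$$\mathrm E_1\|\xi-\rho'\|^2\le4n\varepsilon^2(\Delta+\ln3).$$

Now expand about $g\rho'$ with Eq. (7) and average over $P_1$. The linear term vanishes, and we obtain

$$V(t;g\rho')\ge V_z-Cg(1+\varepsilon^2\Delta).$$

For small $c_1$, Lemma 2(iii) gives $S\le\mathcal E(\rho')+\Delta+CL$. Combining this with Eq. (14) and summing over all choices gives

$$p_+\le e^{-S+CL^{3/2}}. \tag{15}$$

#### 3. From firing probability to SNR

Fix $0<\gamma_0<\min(g_{\rm L},1/\tau)$ and let $Y=g\int_{s<-L^2}e^{\gamma_0(s+L^2)}d\xi$. Define the event

$$\mathcal G=\{Y+g\xi([-L^2,MT])\le Q+\delta\}.$$

The Chernoff bound behind Eq. (13) applies to this sum as well. Hence $\Pr(\mathcal G^c)=o(p_-)$ for every $\delta>0$.

On $\mathcal G$, the voltage at time $-L^2$ is at most $C(1+Y)$, and the current left over from earlier pulses is at most $CYe^{-\gamma_0(t+L^2)}$. By Eq. (4), the true voltage in period $l$ is within $g^2$ of the response to the points in $I+lT$. Up to $o(p_-)$, the probability of reaching $V_z$ in that period thus lies between $p_-$ and $p_+$.

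Fix a small neighborhood of $\mathcal T$. For small $\delta$ and $g$, on $\mathcal G$ the voltage can reach $V_z$ during $[-T,MT]$ only at phases in this neighborhood. Otherwise a vague limit would be an input of mass at most $Q$ that fires outside $\mathcal T$.

It follows that the first arrival at $V_z$ in each period is a spike, and that every spike has $-\cos(2\pi t/T)\ge c$. Let $P$ be the probability of at least one recorded spike. Then

$$(1-o(1))\,p_-\le P\le(M+o(1))\,p_+ .$$

The dead time bounds $|Z|$, so $|\mathrm EZ|\ge cP$ and $\mathrm E|Z|^2\le CP$. The Cauchy–Schwarz inequality gives $|\mathrm EZ|^2\le P\,\mathrm E|Z|^2$. Therefore

$$cP\le\mathrm{SNR}/N\le P/(1-P). \tag{16}$$

Equations (12), (15) and (16) prove Theorem 1. ∎

### B. Spike-Train Noise: The Index

A prefactor requires a nondegenerate minimizer.

**(A3)** The pair $(t_*,\mu_*)$ attaining $Q$ is unique modulo $T$, and $\mu_*=\sum_{j=1}^kq_j\delta_{s_j}$ with $q_j>0$. In addition:

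* The time $t_*$ is not the onset of a signal pulse, and $\ddot V(t_*;\mu_*)<0$.
* The function $\chi_*=\chi_{t_*,\mu_*}$ attains its maximum $\chi_{\max}$ exactly at the $s_j$, and $\kappa_j=-\chi_*''(s_j)/\chi_{\max}>0$.
* The matrix $H$ defined next is positive definite.

To define $H$, replace $q_j$ by $q_j+u_j$ and $s_j$ by $s_j+v_j$, with $\sum u_j=0$. Write $z=(u_1,\dots,u_{k-1},v_1,\dots,v_k)$. As shown below, the voltage peak near $t_*$ becomes $V_z-\frac12\chi_{\max}\,z\cdot Hz+o(|z|^2)$.

Hypothesis (A3) implies (A2).

**Theorem 2.** Under (A1) and (A3), $\mathrm{SNR}\simeq NMp$, where

$$p=A_*\,g^{1/2}L^{-(k+1)/2}e^{-S(g)},\qquad A_*=\Big(\frac{\kappa_1\cdots\kappa_k}{2\pi\det H}\Big)^{1/2}. \tag{17}$$

The exponent has the expansion

$$S(g)=\frac1g\sum_{j=1}^kq_j\ln\Big[\frac{q_j}{e\lambda g}\sqrt{\frac{\kappa_jL}{2\pi}}\Big]+o(1/g). \tag{18}$$

Equation (17) is to be read with the exact $S(g)$ of Eq. (8).

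#### 1. The peak voltage

Choose a small closed interval $J$ about $t_*$ that contains no $s_j$ and no pulse onset. In the definition of $\Phi$, replace $b(t-s)$ by the restriction of $b(\cdot-s)$ to $J$, taken in the Sobolev space $H^2(J)$. The new $\Phi$ is continuous, vanishes at infinity and is $C^2$ near each $s_j$.

By Eq. (5), the forms $\mathrm dV$, $\mathrm d\dot V$ and $\mathrm d^2V$ are bounded in the new norm for $t\in J$. They are also continuous in operator norm at $(t_*,\mu_*)$. Indeed, their kernels converge locally uniformly and decay like $e^{\gamma t'}$, which is faster than the squared weight $e^{\gamma t'/2}$.

Almost everywhere, $\ddot V=\nabla f_1\cdot\dot x+\dot I_s+\dot a*\mu$. This tends to $\ddot V(t_*;\mu_*)$ as $t\to t_*$ and $\mu\to\mu_*$ weakly. For $\mu$ in a small convex weak neighborhood $\mathcal N$ of $\mu_*$, the voltage is therefore strictly concave on $J$, with an interior maximum at $t(\mu)$. Put

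$$F(\mu)=[V(t(\mu);\mu)-V_z]/\chi_{\max}.$$

Subtracting the equations $\dot V=0$ for two inputs gives

$$t(\mu')-t(\mu)=-\mathrm d\dot V[\mu'-\mu]/\ddot V+o(\|\mu'-\mu\|).$$

Since $\mathrm dF(\mu)=\mathrm dV(t(\mu);\mu)/\chi_{\max}$, integration along a segment yields

$$F(\mu')=F(\mu)+\mathrm dF(\mu)[\mu'-\mu]+\tfrac12\mathcal B[\mu'-\mu,\mu'-\mu]+o(\|\mu'-\mu\|^2). \tag{19}$$

Here $\mathcal B=(\mathrm d^2V-\mathrm d\dot V\otimes\mathrm d\dot V/\ddot V)/\chi_{\max}$ is evaluated at $(t_*,\mu_*)$, and the errors are uniform as $\mathcal N$ shrinks. We regard $\mathcal B$ as a bounded form on the closed span of $\Phi$.

Applying Eq. (19) to the perturbed bursts shows that $H$ exists. For $\sum u_j=0$,

$$z\cdot Hz=\Lambda(v)-\mathcal B[\zeta,\zeta], \tag{20}$$

where $\Lambda(v)=\sum q_j\kappa_jv_j^2$ and $\zeta=\sum[u_j\Phi(s_j)+q_jv_j\Phi'(s_j)]$.

By Lemma 2 and uniqueness, $(t_g,g\rho)\to(t_*,\mu_*)$ and $F(g\rho)=0$. From now on we divide $\chi$ by $\chi_{\max}$ and multiply $\theta$ by it. Then $\chi\to\chi_*/\chi_{\max}$ uniformly, and in $C^2$ near the $s_j$.

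Let $J_j$ be small fixed intervals about the $s_j$, and let $\bar s_j$ be the $\rho$-mean of $s$ on $J_j$. Laplace's method applied to $\rho=\lambda e^{\theta\chi}$ gives the following facts.

* We have $\theta\simeq L$, and $n_j=\int_{J_j}\rho\simeq q_j/g$.
* Under $\rho/n_j$ on $J_j$, the variable $\sqrt\theta(s-\bar s_j)$ converges to a centered Gaussian of variance $1/\kappa_j$. Its density converges pointwise and has uniform Gaussian tails.
* The mass of $\rho$ outside the $J_j$ is $O(g^{c-1})$.

Define $R=F(g\xi)/g-U$. By compactness, a firing input of mass sufficiently close to $Q$ lies in $\mathcal N$ and fires in $J$. Equations (11) and (13) therefore give

$$p_\pm=e^{-S}[\Upsilon+o(g)],\qquad \Upsilon=\mathrm E_\rho[e^{-\theta U};\mathcal A], \tag{21}$$

where $\mathcal A=\{g\xi\in\mathcal N,\ U+R\ge\mp g/\chi_{\max}\}$. The estimates below hold for either sign.

#### 2. Reduction to burst sizes and burst times

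Partition $I$ into intervals $I_j\supset J_j$, and put $\psi_j=(s-\bar s_j)1_{J_j}$. Write

$$\Phi=\sum_j\Big[\chi1_{I_j}\frac{\Phi(\bar s_j)}{\chi(\bar s_j)}+\psi_j\Phi'(\bar s_j)\Big]+\Psi .$$

The remainder $\Psi$ is bounded, and $\|\Psi\|\le C[(s-\bar s_j)^2+1/\theta]$ on $J_j$. Define the random variables

$$u_j=\sqrt{g\theta}\int_{I_j}\chi\,d\eta,\qquad v_j=\frac{\sqrt{g\theta}}{q_j}\int\psi_j\,d\eta,\qquad w=\sqrt{g\theta}\,\Big\|\int\Psi\,d\eta\Big\|.$$

Form $z$ from them as before, and put $\bar u=\sum u_j=\sqrt{g\theta}\,U$. Given $\varepsilon>0$, Eqs. (19) and (20) imply, on a sufficiently small $\mathcal N$,

$$\big|\theta R-\tfrac12\Lambda(v)+\tfrac12z\cdot Hz\big|\le\varepsilon|z|^2+C_\varepsilon(w^2+\bar u^2). \tag{22}$$

The constant $C_\varepsilon$ does not grow when $\mathcal N$ shrinks.

The region $U>1$ contributes at most $e^{-\theta}=g^{1+o(1)}$ to $\Upsilon$. On the rest of $\mathcal A$ we have $|U|\le1+Cg\|\eta\|^2$. We may shrink $\mathcal N$ so that $g\|\eta\|\le\delta$, and then

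$$|\bar u|\le o(1)+C\delta(|z|+w+|\bar u|).$$

Hence the term $\bar u^2$ in Eq. (22) can be absorbed. After renaming constants, put

$$\Gamma_\pm=\tfrac12\Lambda(v)-\tfrac12z\cdot Hz\pm(\varepsilon|z|^2+C_\varepsilon w^2+\varepsilon).$$

Within the event $\{g\xi\in\mathcal N,\ U\le1\}$ we then have

$$\{\theta U\ge-\Gamma_-,\ |z|+w\le2L\}\subset\mathcal A\subset\{\theta U\ge-\Gamma_+\}. \tag{23}$$

For the first inclusion, note that its left side forces $|U|\le CL$, so that $\bar u=o(1)$.

We next show that $e^{\Gamma_+}$ is uniformly integrable on the event

$$\mathcal C=\{g\xi(J_j)\le q_j+\delta\text{ for all }j,\ \ w\le\delta\sqrt{\theta/g}\}.$$

This event contains $\{g\xi\in\mathcal N\}$ when $\mathcal N$ is small. For small $c$ we have $\int\|\Psi\|^2e^{c\theta\|\Psi\|}\rho\le C/(g\theta^2)$. Equation (9) thus gives

$$\Pr\nolimits_\rho(w\ge r)\le2\exp\big[-c\min(\theta r^2,\,r\sqrt{\theta/g})\big]. \tag{24}$$

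Consequently $\mathrm E[e^{C_1w^2};\mathcal C]$ stays bounded for any prescribed $C_1$, once $\delta$ is small.

Given the counts $\xi(J_j)$, each $v_j$ is a sum of independent centered variables. Choose the $J_j$ so short that $\chi''\le-(1-\varepsilon')\kappa_j$ on them. A density $e^{-\phi}$ on an interval with $\phi''\ge m$ has variance at most $1/m$ [17], and this applies to every exponential tilt of $\rho/n_j$. For counts allowed by $\mathcal C$, with $\delta$ small, it follows that

$$\mathrm E[e^{y\cdot v}\mid\text{counts}]\le\exp\Big[(1+3\varepsilon')\sum_j\frac{y_j^2}{2q_j\kappa_j}\Big]\qquad\text{for all }y\in\mathbb R^k.$$

Averaging over a centered Gaussian $y$ with variances $(1-4\varepsilon')q_j\kappa_j$ shows that $\mathrm E[e^{(1-4\varepsilon')\Lambda/2};\mathcal C]$ is bounded.

Since $H$ is positive definite, $\Gamma_+\le(1-c)\Lambda/2-c|z|^2+C_\varepsilon w^2+1$ for small $\varepsilon$. Hölder's inequality now gives, with a smaller $c$,

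$$\mathrm E\big[e^{(1+c)\Gamma_++c(|z|^2+w^2)};\mathcal C\big]\le C. \tag{25}$$

We choose $\varepsilon$ first, then the $J_j$, then $\delta$ and $\mathcal N$, and finally let $g\to0$. By Eq. (25), the region $|z|+w>L$ contributes $O(e^{-cL^2})$ to the part of $\Upsilon$ with $U\le1$.

#### 3. A local limit at the threshold

Split $\xi$ into independent processes $\xi_1,\xi_2$ with rates $(1-\beta)\rho$ and $\beta\rho$, where $\beta=L^{-10}$. Subscripts 1 and 2 on $U$, $z$ and $w$ refer to the corresponding centered processes.

By Eq. (9), $|z_2|+w_2\le L^{-2}$ except with probability $O(e^{-cL^5})$. Also $\Pr_\rho(g\xi\notin\mathcal N)\le e^{-c/g}$. Both exceptions are negligible, since the remaining weights are at most $e^{CL^2}$. Outside them, evaluating $\Gamma_\pm$ on $\xi_1$ changes it by $O(1/L)$, which we absorb into $\varepsilon$.

From here on $\Gamma_\pm$ refers to $\xi_1$, for which Eqs. (24) and (25) hold with the same proofs. Up to $O(g^{0.9})$, the quantity $\Upsilon$ lies between

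$$\Upsilon_\pm=\mathrm E\big[e^{-\theta U};\ \theta U\ge-\Gamma_\pm,\ |z_1|+w_1\le c_\pm L\big],\qquad c_-=1,\ c_+=2 .$$

Let $\sigma^2=\operatorname{Var}U_2\asymp\beta/g$, and let $G$ be the centered Gaussian density with this variance. We claim that, uniformly in $x$,

$$\mathrm E[e^{-\theta(U_2-x)};U_2\ge x]=\theta^{-1}G(x)+O(\sigma^{-2}). \tag{26}$$

For $|\omega|\le c$, we have

$$\ln\mathrm Ee^{i\omega U_2}=-\sigma^2\omega^2/2-im_3\omega^3/6+O(\sigma^2\omega^4),\qquad m_3=O(\sigma^2).$$

For $|\omega|\ge c$, consider the times between $\theta^{-1/2}$ and $2\theta^{-1/2}$ to the right of the maximum of $\chi$ in $J_1$. There $\rho\ge c\sqrt\theta/g$ and $|\chi'|\asymp\theta^{-1/2}$. So the image of $\rho$ under $\chi$ has density at least $c\theta/g$ on an interval of length $c/\theta$. Hence

$$|\mathrm Ee^{i\omega U_2}|=\exp\Big[-\beta\int(1-\cos\omega\chi)\rho\Big]\le e^{-c\beta/(g\theta^2)}.$$

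Esseen's smoothing inequality [18], with cutoff $|\omega|\le\sigma$, shows that the one-term Edgeworth expansion approximates the distribution function of $U_2$ within $O(\sigma^{-2})$. The density of that expansion is $G+O(\sigma^{-2})$. The test function in Eq. (26) has total variation 2, and $|G'|\le C\sigma^{-2}$. This proves the claim.

Condition on $\xi_1$ and apply Eq. (26) with $x=-U_1-\Gamma_\pm/\theta$. Using Eq. (25) and $\Pr(\mathcal C^c)\le e^{-c/g}$ for the error terms, we get

$$\Upsilon_\pm=\theta^{-1}\mathrm E\big[e^{\Gamma_\pm}G(U_1);\ |z_1|+w_1\le c_\pm L\big]+O(g^{0.9}). \tag{27}$$

#### 4. The Gaussian integral

All variables in this step belong to $\xi_1$. We have $G\le CL^5\sqrt g$. By Eqs. (24) and (25) and Hölder's inequality, the regions $|z|>L^{1/4}$ and $w>L^{-1/4}$ contribute $O(\sqrt g\,e^{-c\sqrt L})$ to Eq. (27). We may therefore restrict to $|z|\le L^{1/4}$ and omit $w$ from $\Gamma_\pm$. The same estimate then allows us to drop the restriction on $w$.

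The $2k$ variables $u_j/\sqrt{\theta q_j}$ and $v_j\sqrt{q_j\kappa_j}$ have covariance tending to the identity, and their Berry–Esseen error is $O(\sqrt g)$. The function $\sigma e^{\Gamma_\pm}G(U_1)$ is negligible for $|\bar u|>L$. On the remaining convex set, both its size and its Lipschitz constant are $g^{-o(1)}$.

Approximate this function by a step function on cubes of side $g^{1/(8k)}$. There are $g^{-1/4-o(1)}$ cubes. Replacing the variables by Gaussian ones thus changes Eq. (27) by $O(g^{1/2+c})$.

As a function of $\bar u$, the factor $G(U_1)$ equals $\sqrt{g\theta}$ times a Gaussian probability density of variance $O(\theta\beta)\to0$. On the relevant range, the Gaussian density of $u$ is asymptotically the constant $\prod_j(2\pi\theta q_j)^{-1/2}$. The exponential in the density of $v$ cancels $e^{\Lambda/2}$, up to a factor $e^{o(|v|^2)}$. Hence, up to relative errors $O(\varepsilon)+o(1)$, both $\Upsilon_+$ and $\Upsilon_-$ equal

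$$\frac{\sqrt{g\theta}}{\theta}\prod_{j=1}^k\frac{\sqrt{\kappa_j}}{2\pi\sqrt\theta}\int_{\mathbb R^{2k-1}}e^{-z\cdot Hz/2}dz=A_*\,g^{1/2}\theta^{-(k+1)/2}.$$

Letting $\varepsilon\to0$ gives $p_\pm\simeq p$.

Return to the event $\mathcal G$ of Sec. III A 3. For small $\delta$ and $g$ it allows at most one recorded spike. Otherwise a vague limit would be an input of mass at most $Q$ that reaches $V_z$ at two distinct times. By uniqueness, $\mu_*$ would then be invariant under a nonzero shift, which is impossible for a finite nonzero measure.

The phase of the single spike tends to $t_*$ as $\delta,g\to0$. Thus $|\mathrm EZ|\simeq Mp$ and $\mathrm E|Z|^2\simeq Mp$, and Eq. (3) gives $\mathrm{SNR}\simeq NMp$.

#### 5. Expansion of the exponent

The Gaussian form of $\rho$ on the $J_j$ gives

$$S=\sum_jn_j\Big[\ln\frac{n_j}\lambda+\frac12\ln\frac{\kappa_j\theta}{2\pi}-\frac32\Big]+o(1/g). \tag{28}$$

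Let $\bar\mu=\sum gn_j\delta_{\bar s_j}$. Then $\|\bar\mu-g\rho\|=O(1/\theta)$, so Eq. (19) gives

$$F(\bar\mu)=\int\chi\,d(\bar\mu-g\rho)+O(\theta^{-2})\simeq Q/(2L).$$

The derivative of $F(r\bar\mu)$ near $r=1$ tends to $Q$. Therefore $r\bar\mu$ still fires for some $r=1-(1+o(1))/(2L)$. By the minimality of $Q$,

$$g\sum_jn_j\ge Q\,[1+(1+o(1))/(2L)].$$

Substitution in Eq. (28) gives the lower bound in Eq. (18).

For the upper bound, take a trial rate that is a truncated Gaussian on each $J_j$, with center $s_j$, variance $1/(\kappa_jL)$ and mass $(q_j/g)[1+(1+\varepsilon)/(2L)]$. By Eq. (19) it has $F\simeq\varepsilon Q/(2L)>0$. Its entropy is the right side of Eq. (18) plus $\varepsilon Q/(2g)$. Since $\varepsilon$ is arbitrary, Theorem 2 follows. ∎

#### 6. An explicit example

All the hypotheses can be verified for a passive membrane, $g_{\rm Na}=g_{\rm K}=0$, with $V_z>\max V_0$. In that case $V=V_0+\varphi*\mu$, where $\varphi=a*(e^{-g_{\rm L}t}\Theta)$.

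Both $\dot\varphi$ on $[0,\infty)$ and $\dot V_0$ on a closed interval between pulses solve a third-order linear equation with real characteristic roots. Each therefore has at most two zeros, counted with multiplicity. It follows that $\varphi$ has one nondegenerate maximum, and that $V_0$ has one per period, away from the pulse onset. So (A3) holds with

$$k=1,\qquad Q=\frac{V_z-\max V_0}{\max\varphi},\qquad A_*^2=\frac1{2\pi}\Big(\frac1Q+\frac{\kappa_1\max\varphi}{|\ddot V_0(t_*)|}\Big).$$

### C. Comparison with White Noise

Replace the ST noise by white noise of intensity $D$, and take $W=L^2$. We need only the standard Freidlin–Wentzell estimate [19]. If the integrated noise stays below a small constant in absolute value within every period, the state enters the contracting ball of Lemma 1 and remains near $x_0$. No spike is then recorded.

By the reflection principle, this condition fails with probability at most $C(W+MT)e^{-c/D}$. The upper bound in Eq. (16) holds for any noise. Setting $D=g^2$, or any fixed multiple of it, and using Theorem 1, we obtain for small $g$

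$$\mathrm{SNR}_{\rm ST}/\mathrm{SNR}_{\rm white}\ge e^{c/g^2}. \tag{29}$$

### D. Ensemble Size and Variability

By Theorem 1, the ensemble size needed for a fixed SNR is $N=\exp[S(g)+O(L^2)]$. Under (A3), a target value $r$ requires

$$N\simeq\frac{r}{MA_*}\,g^{-1/2}L^{(k+1)/2}e^{S(g)}. \tag{30}$$

Section III B 4 shows that a neuron fires in a given period with probability $(1+o(1))p$, and more than once in the record with probability $o(p)$. At the size (30), the law of rare events therefore makes the pooled counts in the $M$ periods converge to independent Poisson variables of mean $r/M$. At the same time, all spike phases converge in probability to $t_*$.

## IV. CONCLUSION AND DISCUSSION

The answers to the three issues of Sec. I are as follows.

(1) For weak ST noise, the exponent $B/X$ must be replaced by the minimal entropy $S(g)$. This exponent is of order $g^{-1}\ln(1/g)$, and it determines $\ln\mathrm{SNR}$ to within $O(\ln^2g)$.

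(2) For a nondegenerate optimal input, the prefactor is proportional to $X^{1/4}[\ln(1/X)]^{-(k+1)/2}$. The index is $\alpha=-1/4$, whatever the noise rate and the signal period. The number of bursts enters only through the power of the logarithm. By contrast, the prefactor for escape from a static one-dimensional well is independent of the noise [9].

(3) At weak intensity, ST noise is far more effective than white noise, which reverses the ordering observed at moderate intensity in Ref. [3]. Under (A3), Poisson variability of the spike counts coexists with asymptotically exact spike timing and any prescribed SNR.

These are limit theorems for $g\to0$, and they do not describe the maximum of the SR curve. In Ref. [3] that maximum lies near $g_n=0.065$, while the gap between signal and threshold is only $0.025$, so very few noise pulses suffice for firing. The fit with $\alpha=3$ may remain a useful interpolation there, but it cannot be continued to weak noise.

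The hypotheses concern only deterministic equations. Proposition 1 reduces (A1) and (A2), for long signal periods, to global stability of the rest state and a sub-threshold single pulse. We have verified (A3) only for the passive membrane, and we have not proved (A1)–(A3) at the particular numerical parameters of Ref. [3].

## References

[1] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[2] J. J. Collins, C. C. Chow and T. T. Imhoff, Nature **376**, 236 (1995).

[3] H. Hasegawa, arXiv:cond-mat/0202252.

[4] A. L. Hodgkin and A. F. Huxley, J. Physiol. **117**, 500 (1952).

[5] R. A. Doney and G. L. O'Brien, Ann. Appl. Probab. **1**, 88 (1991).

[6] J. Brémont, arXiv:2510.21670.

[7] M. J. E. Richardson and R. Swarbrick, Phys. Rev. Lett. **105**, 178102 (2010); M. J. E. Richardson, arXiv:2403.07670.

[8] L. Billings, M. I. Dykman and I. B. Schwartz, Phys. Rev. E **78**, 051122 (2008).

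[9] M. I. Dykman, arXiv:1001.3616.

[10] P. Imkeller, I. Pavlyukevich and T. Wetzel, Ann. Probab. **37**, 530 (2009).

[11] A. de Oliveira Gomes and M. A. Högele, arXiv:1904.02125.

[12] S. Chatterjee and A. Dembo, arXiv:1401.3495; R. Eldan, arXiv:1612.04346; T. Austin, arXiv:1810.07278; F. Augeri, arXiv:1903.08021.

[13] R. R. Bahadur and R. Ranga Rao, Ann. Math. Statist. **31**, 1015 (1960).

[14] E. Bolthausen, Probab. Theory Relat. Fields **72**, 305 (1986).

[15] I. Pinelis, Ann. Probab. **22**, 1679 (1994), Theorems 3.1 and 3.5.

[16] V. Bentkus, J. Statist. Plann. Inference **113**, 385 (2003).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chap. XVI.

[19] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1998).
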